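\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ti}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Non-homogeneous quermassintegral inequalities]{Non-homogeneous quermassintegral inequalities for star-shaped $(k-1)$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
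We introduce a non-homogeneous, locally constrained flow that deforms every star-shaped, $(k-1)$-convex hypersurface of $\R^{n+1}$ to a sphere. We apply it to the quermassintegral inequality conjectured by Hu and Ivaki under the condition $E_k+\al E_{k-1}>0$. For all $n$ and $k$, we prove this inequality with $\al$ enlarged by a factor of at most $3$ in the conclusion. No factor is needed if $k=1$, if $\al$ is below an explicit threshold, or if $\min\ip{x}{\nu}>\frac78\max|x|$. In the whole conjectured class, we show that balls uniquely minimize $W_{k+1}+\al W_k$ for given $W_{k-1}$.

We then show that the original flow of Hu and Ivaki can become singular in finite time for every $2\le k\le n-1$, contrary to the convergence theorem stated for it.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Quermassintegral inequalities}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a bounded domain with smooth boundary $\cM$, outer normal $\nu$ and principal curvatures $\ka$. Let $E_j$ be the $j$th elementary symmetric function, scaled to equal $1$ at $\one=(1,\ldots,1)$. We use the quermassintegrals
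\[
W_0(\Omega)=\operatorname{Vol}(\Omega),\quad W_j(\Omega)=\frac1{n+1}\int_{\cM}E_{j-1}\,d\mu,\quad \ti W_j=\frac{W_j}{n+1-j}\quad(j\le n).
\]
If $W_j(\Omega)>0$, then $r_j=r_j(\Omega)$ is the radius of the ball with the same $W_j$. We put $u=\ip{x}{\nu}$ and $R=\max_{\cM}|x|$. The hypersurface is \emph{star-shaped} if $u>0$. It is \emph{$j$-convex} if $\ka$ lies in $\Ga_j=\{E_1>0,\ldots,E_j>0\}$, where $\Ga_0=\R^n$.

Fix $1\le k\le n-1$, and for $a\in\R$ define
\[
\ti\Ga_{a,k}=\{\ka\in\Ga_{k-1}:\ E_k+aE_{k-1}>0\}.
\]
The curvatures of any closed $(k-1)$-convex hypersurface lie in this set once $a$ is large. For $\al>0$ we consider the inequality
\begin{equation}\label{main}
(\ti W_{k+1}+\al\ti W_k)(\Omega)\ge(\ti W_{k+1}+\al\ti W_k)(B_r),
\end{equation}
where the ball $B_r$ has the same value of $\ti W_k+\al\ti W_{k-1}$ as $\Omega$.

Hu and Ivaki \cite[Rem.~1.3]{HI24} conjectured that \eqref{main} holds whenever $\cM$ is star-shaped and $\ka\in\ti\Ga_{\al,k}$. They observed that for $k$-convex hypersurfaces it follows from \cite{GL09}. They also stated the case $k=2$ as a theorem, but its proof rests on a convergence result that fails; see Theorem \ref{thm-sing}. We therefore use different flows.

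For $k\ge2$, $c>0$ and $\ka\in\Ga_{k-1}$, let $\Phi(\ka)$ be the positive root of the quadratic equation
\begin{equation}\label{def-Phi}
\Phi\,(E_k+c\Phi E_{k-1})=E_{k-1}+c\Phi E_{k-2},
\end{equation}
and consider
\begin{equation}\label{flow}
\dot x=(\Phi-u)\nu.
\end{equation}
For $k=2$, this is the flow of \cite{HI24} with the constant shift $\al$ replaced by the variable shift $c\Phi$. For $k=1$ we use
\begin{equation}\label{flow1}
\dot x=\Big(\frac{1+\al u}{E_1+\al}-u\Big)\nu.
\end{equation}

\begin{thm}\label{thm-flow}
Let $\cM_0\subset\R^{n+1}$ be a closed, star-shaped hypersurface.
\begin{enumerate}
\item[(i)] If $2\le k\le n-1$ and $\cM_0$ is $(k-1)$-convex, then for every $c>0$ the flow \eqref{flow} exists for all time and preserves these two properties.
\item[(ii)] If $\al>0$ and $E_1>-\al$ on $\cM_0$, then the flow \eqref{flow1} exists for all time and preserves this bound and star-shapedness.
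\end{enumerate}
In both cases $\cM_t$ converges smoothly to a sphere centred at the origin.
\end{thm}

\begin{thm}\label{thm-ineq}
Let $1\le k\le n-1$ and $0<a\le\al$. Suppose that $\cM=\partial\Omega$ is star-shaped and that $\ka$ lies in the closure of $\ti\Ga_{a,k}$. Then \eqref{main} holds, with equality only for balls, in each of the following cases:
\begin{enumerate}
\item[(a)] $k=1$;
\item[(b)] $\al\ge\big(2+\frac1{n-k}\big)a$;
\item[(c)] $\al>\big(1+\frac1{n-k}\big)a+\frac1{r_{k-1}}$;
\item[(d)] $aR<1$, or $(n+2-k)(ar_k)^{n+1-k}<1$;
\item[(e)] $\min_{\cM}u>\frac{3k+1}{4k}R$.
\end{enumerate}
\end{thm}

The conjecture is the case $a=\al$, which is allowed in (a), (d) and (e). Case (b) proves it up to a factor of at most $3$, with no further hypothesis on $\Omega$. The next inequality would follow from the conjecture, and we prove it in the whole conjectured class.

\begin{thm}\label{thm-whole}
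Let $2\le k\le n-1$ and $\al>0$. If $\cM=\partial\Omega$ is star-shaped and $\ka$ lies in the closure of $\ti\Ga_{\al,k}$, then
\begin{equation}\label{whole}
(W_{k+1}+\al W_k)(\Omega)\ge(W_{k+1}+\al W_k)(B_{r_{k-1}}),
\end{equation}
with equality only for balls.
\end{thm}

The homogeneous theory is due to Guan and Li \cite{GL09}. Using the flows of Gerhardt \cite{Ger90} and Urbas \cite{Urb90}, they proved that star-shaped, $k$-convex domains satisfy
\begin{equation}\label{GL}
r_0\le r_1\le\cdots\le r_{k+1},
\end{equation}
and that each of these inequalities is strict unless $\Omega$ is a ball. Star-shapedness has recently been weakened in \cite{Li26}; see \cite{LL26} for $k=n-1$ without it. These works keep the assumption of $k$-convexity, which is the one relaxed here. For $k=1$, nearly spherical domains that need not be mean convex were studied by Glaudo \cite{Gla22}. Locally constrained flows go back to Guan and Li \cite{GL15}. The concave operator behind \eqref{def-Phi} is of the type studied by Guan and Zhang \cite{GZ21}, and our estimates for \eqref{flow} follow the scheme of \cite{HI24}.

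The proof of Theorem \ref{thm-ineq} has two main ingredients. The first is a family of monotone quantities for \eqref{flow}, given by integrals of the \emph{positive part} of a curvature polynomial (Lemma \ref{lem-entropy}). The second is an outward deformation to a $k$-convex hypersurface which keeps $\ka$ in $\ti\Ga_{a,k}$ (Proposition \ref{prop-deform}).

\begin{rem}
For $k\ge2$ we do not prove the full conjecture. It remains open when $a=\al$ and neither (d) nor (e) holds.
\end{rem}

\subsection{The flow with a constant shift}
Let $2\le k\le n-1$, $\al>0$ and $\hat\ka=\ka+\al\one$. In \cite{HI24}, a hypersurface is called \emph{$(\al,k)$-convex} if
\[
\hat\ka\in\Ga_{k-1}\quad\text{and}\quad\hat F:=\frac{E_k(\hat\ka)}{E_{k-1}(\hat\ka)}-\al>0.
\]
It is asserted in \cite[Thm.~1.1]{HI24} that for star-shaped, $(\al,k)$-convex initial data the flow
\begin{equation}\label{HIflow}
\dot x=\big(\hat F^{-1}-u\big)\nu
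\end{equation}
exists for all time. The curvature estimate \cite[Lem.~3.8]{HI24} needs a positive lower bound for $\hat F+\hat F^{ij}h_{ij}$. However, for $\ka=(N,-\ell,\ldots,-\ell)$ with $\frac{\al}{2k}<\ell<\frac\al k$ and $N\to\infty$,
\begin{equation}\label{limitF}
\hat F\to\frac{\al-k\ell}{k-1}>0,\qquad \hat F+\hat F^{ij}h_{ij}\to\frac{\al-2k\ell}{k-1}<0.
\end{equation}
This sign produces singularities.

\begin{thm}\label{thm-sing}
For every $2\le k\le n-1$ and $\al>0$, there is a smooth, closed, star-shaped, $(\al,k)$-convex hypersurface whose curvature becomes unbounded in finite time under \eqref{HIflow}.
\end{thm}

This does not disprove the inequality \cite[Thm.~1.2]{HI24} that was derived from the flow. We recover that inequality for small $\al$. Put $\beta_i=\binom{k-1}{i}\al^i$.

\begin{thm}\label{thm-binom}
If $\cM=\partial\Omega$ is star-shaped and $(\al,k)$-convex, and $(2k-1)\al R<1$, then
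\[
\sum_{i=0}^{k-1}\beta_i\ti W_{k+1-i}(\Omega)\ge\sum_{i=0}^{k-1}\beta_i\ti W_{k+1-i}(B),
\]
where the ball $B$ has the same value of $\sum_i\beta_i\ti W_{k-i}$ as $\Omega$.
\end{thm}

\section{Preliminaries}
\subsection{Notation and basic formulas}
Throughout, $m=n-k$ and $\omega_n=|\mathbb S^n|$. We set $w_j=\frac{n+1}{\omega_n}\ti W_j$, so that
\begin{equation}\label{balls}
w_j(B_r)=\frac{r^{n+1-j}}{n+1-j},\qquad\frac{d}{dr}w_{j+1}(B_r)=\frac1r\frac d{dr}w_j(B_r).
\end{equation}
We compute in an orthonormal frame that diagonalizes the second fundamental form $h$, with $\ka_1$ its largest eigenvalue. Upper indices on a curvature function denote derivatives with respect to $h_{ij}$. For a diagonal tensor $A$, write $A\cdot\ka=\sum A^{ii}\ka_i$ and $A\cdot\ka^2=\sum A^{ii}\ka_i^2$.

The following formulas are standard; see \cite{GL15,HI24}. On any hypersurface,
\begin{align}
\nabla_iu&=\ka_i\ip{x}{e_i},\qquad\nabla_i\nabla_ju=\ip{x}{\nabla h_{ij}}+h_{ij}-u(h^2)_{ij},\label{hess-u}\\
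A^{ij}\nabla_1\nabla_1h_{ij}&=A^{ij}\nabla_i\nabla_jh_{11}+(A\cdot\ka^2)\ka_1-(A\cdot\ka)\ka_1^2.\label{simons}
\end{align}
Along $\dot x=f\nu$,
\begin{gather}
\partial_t\nu=-\nabla f,\quad\partial_tu=f-\ip{x}{\nabla f},\quad\partial_th_i^j=-\nabla_i\nabla^jf-f(h^2)_i^j,\label{evol}\\
\partial_t(E_j\,d\mu)=\big(-E_j^{il}\nabla_i\nabla_lf+(n-j)E_{j+1}f\big)d\mu,\label{evol-E}\\
\omega_n\frac d{dt}w_j=\int E_jf\,d\mu.\label{evol-w}
\end{gather}
The tensors $E_j^{il}$ are divergence free, and Minkowski's formula reads $\int uE_j\,d\mu=\int E_{j-1}\,d\mu$.

Every speed in Section \ref{sec-reg} and Proposition \ref{prop-deform} is convex and strictly decreasing in $h$. The equation for the radial function is then parabolic and convex in the second derivatives. Suppose that $|x|$ and $1/u$ are bounded, and that $\ka$ stays in a compact subset of the domain of the speed. Then Krylov's $C^{2,\beta}$ estimate \cite{Kry87} and Schauder theory bound all derivatives, and the solution can be continued. We refer to this as \emph{standard regularity}.

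\subsection{Elementary symmetric functions}
On $\Ga_{k-1}$ put $F=E_k/E_{k-1}$. For $k\ge2$, also put $G=E_{k-1}/E_{k-2}$. Both functions are concave on $\Ga_{k-1}$, with $F^{ii}\ge0$ and $G^{ii}>0$; see \cite[Sec.~2]{HS99} and \cite{GZ21}. Newton's inequalities give
\begin{equation}\label{newton}
E_{k+1}\le F^2E_{k-1},\qquad F\le G,
\end{equation}
and $F=G$ only at multiples of $\one$. They also give $E_j\ge G^j$ for $j\le k-1$ and, on $\Ga_k$, $E_j\ge F^j$ for $j\le k$. From $\sum E_j^{ii}\ka_i^2=nE_1E_j-(n-j)E_{j+1}$ we get
\begin{equation}\label{second}
\sum F^{ii}\ka_i^2\ge F^2,\qquad\sum G^{ii}\ka_i^2=G^2+(m+1)G(G-F).
\end{equation}

\begin{lemma}\label{lem-alg}
Let $k\ge2$, $\ka\in\Ga_{k-1}$ and $\gamma=\frac{k+1}{2k}$.
\begin{enumerate}
\item[(i)] If $0\le kt<F(\ka)$, then $\ka-t\one\in\Ga_k$ and $F(\ka-t\one)\ge F(\ka)-kt$.
\item[(ii)] If $F\le0$, then $E_{k+1}\le\gamma F^2E_{k-1}$.
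\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $\Ga_k$ we have $\sum F^{ii}=k-(k-1)F/G\le k$. Moreover, $F\le E_k^{1/k}$ tends to zero at $\partial\Ga_k$. Integrating along the segment from $\ka$ to $\ka-t\one$ proves both claims.

(ii) By Rolle's theorem we may assume $n=k+1$. We may also assume $E_{k+1}>0$. Let $\sigma_j=\binom njE_j$. The coefficients of $\prod(t+\ka_i)$ change sign at most twice, so at most two of the numbers $y_i=1/\ka_i$ are negative. The sum $S=\sum y_i=\sigma_k/\sigma_{k+1}$ is non-positive, whence $|y|^2\ge S^2/2$. Thus
\[
\frac{\sigma_{k-1}}{\sigma_{k+1}}=\frac{S^2-|y|^2}2\le\frac{S^2}4.
\]
This says $4\sigma_{k-1}\sigma_{k+1}\le\sigma_k^2$, which is the claim.
\end{proof}

\subsection{Properties of the speed}
Let $k\ge2$. Equation \eqref{def-Phi} is equivalent to
\begin{equation}\label{def-Z}
\Phi^{-1}-c\Phi=Z:=F-c/G.
\end{equation}
The function $Z$ is concave and strictly increasing on $\Ga_{k-1}$. The inverse of $\tau\mapsto\tau^{-1}-c\tau$, $\tau>0$, is convex and decreasing on $\R$. Hence $\Phi$ is smooth and convex, $\Phi(\one/r)=r$, and
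\[
A^{ij}:=-\Phi^{ij}=\chi Z^{ij},\qquad\chi:=(\Phi^{-2}+c)^{-1},
\]
is positive definite.

\begin{lemma}\label{lem-Phi}
We have $\Phi G\ge1$, with equality only at multiples of $\one$. Moreover,
\[
\Phi F\le1,\qquad A\cdot\ka\le\Phi,\qquad\Phi+A\cdot\ka\ge\frac{2\Phi}{1+c\Phi^2},\qquad A\cdot\ka^2\ge1.
\]
\end{lemma}
\begin{proof}
The first assertion follows from $Z\le G-c/G$. It implies
\[
\Phi^{-1}-F=c(\Phi-G^{-1})\ge0.
\]
By homogeneity of $F$ and $G$,
\[
A\cdot\ka=\chi(F+c/G)=\chi(\Phi^{-1}-c\Phi+2c/G).
\]
Since $0<1/G\le\Phi$ and $\chi(\Phi^{-1}+c\Phi)=\Phi$, both bounds for $A\cdot\ka$ follow. Next, using $\Phi F\le1$ twice,
\[
\Phi^{-2}-F^2=c\Big(1-\frac FG+\Phi F-\frac1{\Phi G}\Big)\le2c\Big(1-\frac FG\Big).
\]
As $m\ge1$, \eqref{second} now gives
\[
A\cdot\ka^2\ge\chi\big(F^2+c+2c(1-F/G)\big)\ge1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-X}
Put $X_j=\Phi E_j-E_{j-1}$, $X=X_{k-1}$ and $s=c\Phi$. Then $X\ge0$, with equality only at multiples of $\one$, and
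\[
X_k=-sX,\qquad X_{k+1}\le\gamma s^2X.
\]
\end{lemma}
\begin{proof}
The assertions about $X$ and $X_k$ restate Lemma \ref{lem-Phi} and \eqref{def-Phi}. If $F\ge0$, then \eqref{newton} gives $X_{k+1}\le FX_k\le0$.

If $F<0$, then $s\ge|F|+\Phi^{-1}$ by \eqref{def-Z}, and $sX=E_{k-1}\Phi(|F|+\Phi^{-1})$. Using $2\gamma\ge1$ and Lemma \ref{lem-alg}(ii), we obtain
\[
\gamma s^2X\ge\gamma E_{k-1}\Phi(|F|+\Phi^{-1})^2\ge E_{k-1}(\gamma\Phi F^2+|F|)\ge X_{k+1}.\qedhere
\]
\end{proof}

\section{Regularity estimates}\label{sec-reg}
Spheres centred at the origin are stationary for \eqref{flow} and \eqref{flow1}. By comparison, $\max|x|$ is non-increasing and $\min|x|$ is non-decreasing along both flows.

\begin{prop}\label{prop-reg}
In the setting of Theorem \ref{thm-flow}(i), the flow exists for all time with uniform bounds of all orders, and $\ka$ stays in a compact subset of $\Ga_{k-1}$. Moreover,
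\begin{equation}\label{speed}
u\ge\min_{\cM_0}u,\qquad\Phi\le\Lambda u,\quad\text{where }\Lambda=\max_{\cM_0}\frac\Phi u.
\end{equation}
\end{prop}
\begin{proof}
Let $\cL=\partial_t-A^{ij}\nabla_i\nabla_j-\ip{x}{\nabla\,\cdot\,}$. From \eqref{hess-u}--\eqref{evol} and the convexity of $\Phi$,
\begin{align*}
\cL u&=(A\cdot\ka^2-1)u+(\Phi-A\cdot\ka),\\
\cL\Phi&=(A\cdot\ka^2-1)\Phi+(\Phi-A\cdot\ka),\\
\cL h_1^1&\le(A\cdot\ka^2+1)\ka_1-(\Phi+A\cdot\ka)\ka_1^2.
\end{align*}
By Lemma \ref{lem-Phi}, $\min u$ and $\min\Phi$ are non-decreasing. At a point of $\cM_0$ nearest to the origin we have $\Phi\ge u$, so $\Lambda\ge1$. Therefore
\[
\cL(\Lambda u-\Phi)\ge(A\cdot\ka^2-1)(\Lambda u-\Phi),
\]
and \eqref{speed} follows. In particular, $\Phi$ lies between two positive constants.

At a spatial maximum of $\ka_1/u$, Lemma \ref{lem-Phi} gives
\[
\partial_t\log\frac{h_1^1}u\le2-\frac{2\Phi}{1+c\Phi^2}\,\ka_1.
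\]
So $\ka_1$ is bounded. Since $E_j\ge G^j\ge\Phi^{-j}$ for $j\le k-1$, the curvatures stay in a compact subset of $\Ga_{k-1}$. Standard regularity completes the proof.
\end{proof}

\begin{prop}\label{prop-reg1}
In the setting of Theorem \ref{thm-flow}(ii), the flow exists for all time with uniform bounds of all orders, and $u$ and $E_1+\al$ have positive lower bounds.
\end{prop}
\begin{proof}
Put $Q=E_1+\al$, $\Theta=(1+\al u)/Q$ and $f=\Theta-u=(1-uE_1)/Q$. Define
\[
\cL=\partial_t-\frac{\Theta}{nQ}\Delta-\frac{E_1}Q\ip{x}{\nabla\,\cdot\,},\qquad V=\frac\Theta{nQ}|h|^2-\frac{E_1}Q.
\]
Since $1-E_1\Theta=\al f$, equations \eqref{hess-u} and \eqref{evol} give
\[
\cL f=Vf,\qquad\cL u=Vu+\frac{\al f}Q,\qquad\cL\Theta=V\Theta+\frac{\al f}Q.
\]
From $|h|^2\ge nE_1^2$ we get $V\ge-\al E_1f/Q$. Hence
\[
\cL u\ge\al f^2\ge0,\qquad\cL\Theta\ge\al^2f^2/Q\ge0.
\]
At a spatial maximum of $f/u$ we have $\partial_t(f/u)\le-\al f^2/(Qu^2)\le0$. Thus $u$, $\Theta$ and $Q$ lie between positive constants.

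The quadratic gradient terms in $-\nabla_1\nabla_1f$ are
\[
-\frac{2\Theta}{Q^2}(\nabla_1E_1)^2+\frac{2\al}{Q^2}\nabla_1u\,\nabla_1E_1\le C(\nabla_1u)^2\le C\ka_1^2.
\]
So \eqref{simons} gives $\cL h_1^1\le\frac\Theta{nQ}|h|^2\ka_1+C(1+\ka_1^2)$. Let $u_0=\frac12\min_{\cM_0}u$. At a spatial maximum of $\ka_1/(u-u_0)$ with $\ka_1\ge1$,
\[
\partial_t\log\frac{h_1^1}{u-u_0}\le-\frac\Theta{nQ}\,\frac{u_0}{u-u_0}|h|^2+C\ka_1.
\]
This bounds $\ka_1$, and then $|h|$, because $E_1>-\al$. Standard regularity applies.
\end{proof}

\section{Deformation and approximation}
In this section $\cK\subset\R^n\times\R$ is an open convex cone whose slices $K_a=\{\ka:(\ka,a)\in\cK\}$ are invariant under permutations and satisfy
\[
K_0=\Ga_k,\qquad K_a+[0,\infty)^n\subset K_{a'}\quad\text{for }a\le a'.
\]
By the concavity and homogeneity of $F$, two examples are $K_a=\ti\Ga_{a,k}$ and
\begin{equation}\label{binomcone}
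K_a=\{\ka:\ \ka+a\one\in\Ga_{k-1},\ F(\ka+a\one)>a\}.
\end{equation}
In the next proof, the constant $a$ is replaced by a function that is linear in $\nu$. This gives the quadratic term in the curvature estimate the right sign.

\begin{prop}\label{prop-deform}
Let $a,\ep>0$, and let $\cM_0$ be star-shaped with $\ka\in K_a$. There are $T,C>0$ with the following property. For every small $\de>0$ there is a smooth family of star-shaped hypersurfaces $\cM_t$, $0\le t\le T$, with normal speed $f>0$, such that
\begin{enumerate}
\item[(i)] $\ka\in K_a$ on every $\cM_t$, and $\cM_T$ is $k$-convex;
\item[(ii)] $|x|\le R+C\de$ and $|h|\le C$ on $\cM_t$, and $|\cM_t|\le C$;
\item[(iii)] $f\le3\de$ wherever $\ka-\ep\one\in K_{-a}$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: the speed.} For $z=(\ka,p)\in\R^n\times\R^3$ let
\[
\phi_0(z)=\inf\{\tau\ge0:\ \ka+(\tau-p_1)\one\in K_{p_2}\cap K_{p_3}\}.
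\]
This is finite because $(\one,0)\in\cK$. It is convex and positively homogeneous of degree one, hence Lipschitz with some constant $L$. It is symmetric in $\ka$, and non-increasing but not constant in each $\ka_i$.

Let $g$ be the centred isotropic Gaussian density with $L\int|z|g=\de$, and put $\phi=\phi_0*g+2\de$. Then $\phi$ is smooth and convex, $\phi_{\ka_i}<0$, $|D\phi|\le L$, and
\begin{equation}\label{phi}
\phi_0+2\de\le\phi\le\phi_0+3\de,\qquad-\tfrac12\phi\le z\cdot D\phi\le\phi.
\end{equation}
For the last pair of bounds, convexity gives $z\cdot D\phi(z)\ge\phi(z)-\phi(0)\ge-\de$. Also, every subgradient $\xi$ of $\phi_0$, at any point, satisfies $\xi\cdot z\le\phi_0(z)$.

We use three vector fields on $\R^{n+1}\setminus\{0\}$, each homogeneous of degree $-1$:
\[
b_1=\eta\frac x{|x|^2},\qquad b_2|_{\cM_0}=a\nu,\qquad b_3=\beta\Big(1-\frac tT\Big)\frac x{|x|^2}.
\]
Set $p_j=\ip{b_j}{\nu}$ and $d=\min_{\cM_0}|x|$. We choose the constants in this order:
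\begin{itemize}
\item $0<\eta<\min\{1,\ep d\}$, such that $\ka-p_1\one\in K_a$ on $\cM_0$;
\item $\beta$, such that $p_3\ge a$ on $\cM_0$ at $t=0$;
\item $T$, such that $2L\beta/(Td^2)<\eta^2/(R+1)^4$.
\end{itemize}
None of them depends on $\de$, and $\phi_0=0$ initially. We solve the strictly parabolic flow $\dot x=f\nu$ with $f=\phi(\ka,p)$.

\emph{Step 2: evolution equations.} While $\cM_t$ is star-shaped, it lies outside $\cM_0$. There $|b_2|\le a$, and the $b_j$ and their derivatives are bounded. With $A^{il}=-\phi^{il}$ and summation over $j$, put
\[
\cL=\partial_t-A^{il}\nabla_i\nabla_l+\phi_{p_j}\ip{b_j}{\nabla\,\cdot\,},\qquad V=A\cdot\ka^2+\phi_{p_j}\ip{D_\nu b_j}{\nu}.
\]
Homogeneity gives $D_{x^\top}b_j=-b_j-uD_\nu b_j$, and the Codazzi equation gives
\[
\nabla_1\nabla_1p_j=\ip{b_j}{\nabla h_{11}}-p_j\ka_1^2+O(1+|\ka_1|).
\]
Using \eqref{hess-u}--\eqref{evol} and the joint convexity of $\phi$ in $(h,p)$, we obtain
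\begin{align*}
\cL f&=Vf-\phi_{p_3}\frac{\beta u}{T|x|^2},\\
\cL u&=Vu+\phi+z\cdot D\phi\ \ge\ Vu+\tfrac12f,\\
\cL h_1^1&\le V\ka_1-(\phi-z\cdot D\phi)\ka_1^2+C(1+|\ka_1|).
\end{align*}
Here and below, $C$ is independent of $\de$.

\emph{Step 3: estimates.} Since $V\ge-C$, we have $u\ge e^{-CT}\min_{\cM_0}u$. At a maximum of $|x|$ we have $\ka_i\ge1/|x|>p_1$ and $p_2,p_3\ge0$, so $\phi_0=0$ there. Hence $|x|\le R+3\de T\le R+1$ for small $\de$. These bounds control the area.

At a spatial maximum of $\psi=f/u$,
\[
\partial_t\psi\le-\frac12\psi^2+\frac{L\beta}{Td^2}.
\]
Initially $\psi\le C\de$. For small $\de$, the choice of $T$ therefore gives $\psi<\eta/(R+1)^2$. Thus $\phi_0\le f<p_1$, and the definition of $\phi_0$ yields
\begin{equation}\label{inK}
\ka\in K_{p_2}\cap K_{p_3}\subset K_a.
\end{equation}

By \eqref{phi}, at a spatial maximum of $\ka_1/u$ we have $\partial_t(h_1^1/u)\le C(1+\ka_1/u)$. So $\ka_1\le C$ up to time $T$. Since $(C\one,-a)\in\cK$ for large $C$, \eqref{inK} implies $\ka+C\one\in\Ga_k$. Hence $|h|\le C$. By standard regularity, for each fixed $\de$ the flow exists on $[0,T]$. This proves (ii).

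Assertion (i) follows from \eqref{inK}, because $p_3=0$ at time $T$. Finally, $p_1\le\ep$ and $p_2,p_3\ge-a$. So $\phi_0=0$ wherever $\ka-\ep\one\in K_{-a}$, which proves (iii).
\end{proof}

Boundary cases are handled by mean curvature flow, as in \cite[Sec.~4]{HI24}. Allowing $a$ to increase slightly makes the argument work for every $k$.

\begin{lemma}\label{lem-approx}
Let $a>0$, and let $\cM$ be star-shaped with $\ka$ in the closure of $\ti\Ga_{a,k}$. Then $\cM$ is a smooth limit of star-shaped hypersurfaces with $\ka\in\ti\Ga_{a_i,k}$, where $a_i\downarrow a$.
\end{lemma}
\begin{proof}
Run mean curvature flow for a short time, during which $u>0$ and $|h|^2\le C$. The endomorphism $N=e^{-Ct}h$ satisfies
\[
\partial_tN=\Delta N-(C-|h|^2)N.
\]
Let $\ell(N)$ be the largest $\tau$ for which the eigenvalues of $N-\tau I$ lie in the closure of $\ti\Ga_{a,k}$. This function is concave and $O(n)$-invariant, and $\ell(0)\ge0$. Its supporting affine functions therefore have non-negative constant terms. Extending them by parallel transport, as in \cite{Ham86}, shows that
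\[
\partial_t\ell\ge\Delta\ell-(C-|h|^2)\ell
\]
in the barrier sense. Initially $\ell\ge0$, and $\ell>0$ at a maximum of $|x|$. By the strong maximum principle, $\ell>0$ for $t>0$. Hence $\ka\in e^{Ct}\ti\Ga_{a,k}=\ti\Ga_{ae^{Ct},k}$.
\end{proof}

\section{Convergence and the inequalities}
\begin{proof}[Proof of Theorem \ref{thm-flow}]
Long-time existence was proved in Section \ref{sec-reg}. Along \eqref{flow}, formula \eqref{evol-w}, Minkowski's formula and Lemma \ref{lem-X} give
\begin{equation}\label{mono}
\begin{gathered}
\omega_n\dot w_{k-1}=\int X\,d\mu,\qquad\omega_n\dot w_k=-\int sX\,d\mu,\\
\omega_n\dot w_{k+1}\le\gamma\int s^2X\,d\mu.
\end{gathered}
\end{equation}
Along \eqref{flow1} we find in the same way
\begin{equation}\label{mono1}
\dot w_1+\al\dot w_0=0,\qquad\omega_n(\dot w_2+\al\dot w_1)=-\int(E_1^2-E_2)\Theta\,d\mu.
\end{equation}
Thus $\int X\,d\mu$, respectively $\int(E_1^2-E_2)\Theta\,d\mu$, is non-negative and integrable in time. Its time derivative is bounded, so it tends to zero. Every subsequential limit of $\cM_t$ is therefore umbilic, hence a sphere. All these spheres have the same radius $\varrho$, by \eqref{mono} or \eqref{mono1}.

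If $\max|x|$ decreased to a number $R_\infty>\varrho$, the speed at a farthest point would tend to $\varrho-R_\infty<0$, which is impossible. So every limit is the sphere of radius $\varrho$ about the origin.
\end{proof}

By \eqref{speed} and \eqref{mono}, the limit radius of \eqref{flow} satisfies
\begin{equation}\label{radius}
\max\{r_{k-1},\min u\}\le\varrho\le\min\{r_k,R\},
\end{equation}
where both bounds refer to the initial domain.

\begin{lemma}\label{lem-entropy}
Let $a>0$, $b=c/a$ and $P=E_k+(a-b)E_{k-1}-cE_{k-2}$. Then $\int_{\cM_t}\max\{P,0\}\,d\mu$ is non-increasing along \eqref{flow}.
\end{lemma}
\begin{proof}
We have $P=E_{k-1}(Z+a-b)$ and $Z=c/s-s$. So $P>0$ exactly where $s<a$. Reparametrize the flow as $\dot x=\Phi\nu-x$. By \eqref{evol-E} and scaling,
\[
\partial_t(P\,d\mu)=\big(-P^{ij}\nabla_i\nabla_j\Phi+Y\big)d\mu,
\]
where, by Lemma \ref{lem-X},
\begin{align*}
Y&=mX_{k+1}+(m+1)(a-b)X_k-(m+2)cX_{k-1}\\
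&\le\big(ms^2-(m+1)(a-b)s-(m+2)ab\big)X.
\end{align*}
This convex quadratic in $s$ is negative at $s=0$ and equals $-a^2-ab$ at $s=a$. Hence $Y\le0$ where $P>0$.

Fix a smooth convex function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta'=1$ on $[1,\infty)$, and put $\zeta_\ep(P)=\ep\zeta(P/\ep)$. Then $|\zeta_\ep-P\zeta_\ep'|\le C\ep$. Integration by parts gives
\[
\frac d{dt}\int\zeta_\ep(P)\,d\mu\le\int\zeta_\ep''(P)P^{ij}\nabla_iP\,\nabla_j\Phi\,d\mu+C\ep.
\]
Now
\[
P^{ij}=E_{k-1}Z^{ij}+O(|P|),\quad\nabla P=E_{k-1}\nabla Z+O(|P|),\quad\nabla\Phi=-\chi\nabla Z.
\]
Since $Z^{ij}$ is positive definite, the integrand is at most $C|P|\zeta_\ep''(P)$. This is bounded uniformly in $\ep$ and tends to zero pointwise. Integrate in time and let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{whole}]
By Lemma \ref{lem-approx} we may assume $\ka\in\ti\Ga_{\al,k}$. Apply Lemma \ref{lem-entropy} with $a=\al$. On $\cM$ we have $\max\{P,0\}\le E_k+\al E_{k-1}$. Evaluating $P$ on the limit sphere, we get
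\[
\int_{\cM}(E_k+\al E_{k-1})\,d\mu\ge\omega_n\varrho^m(1+\al\varrho)\Big(1-\frac{c\varrho}\al\Big).
\]
By \eqref{radius}, $r_{k-1}\le\varrho\le R$ for every $c$. Let $c\to0$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm-ineq}]
We may assume $\ka\in\ti\Ga_{a,k}$. Indeed, Lemma \ref{lem-approx} can be used with $\al_i=\al a_i/a$, since (b) depends only on $\al/a$ and (c)--(e) are open conditions. Case (a) then follows from \eqref{mono1} and Theorem \ref{thm-flow}.

Let $k\ge2$, and write $w_j=w_j(\Omega)$ and $\rho=r_{k-1}$. Since $\rho\le r_k$, the radius $r$ in \eqref{main} satisfies $\rho\le r\le r_k$. Put
\[
y=w_{k-1}(B_r)-w_{k-1}\ge0,\qquad\text{so that}\qquad w_k=w_k(B_r)+\al y.
\]
Then \eqref{main} is equivalent to
\begin{equation}\label{goal}
w_{k+1}\ge w_{k+1}(B_r)-\al^2y.
\end{equation}

\emph{Step 1: deforming $\Omega$ when $a\rho<1$.} Choose $0<a_0<a$ with $F>-a_0$ on $\cM$. Apply Proposition \ref{prop-deform} to the sets $\ti\Ga_{\cdot,k}$, with $a_0$ in place of $a$ and $\ep=(a-a_0)/k$. Along the deformation $F>-a$. By Lemma \ref{lem-alg}(i), $f\le3\de$ wherever $F>a$. Together with \eqref{newton} and the curvature bound, this gives
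\[
|E_k|f\le aE_{k-1}f+C\de,\qquad E_{k+1}f\le a^2E_{k-1}f+C\de.
\]

Stop the deformation when the increasing quantity $r_{k-1}$ reaches $1/a$, or at time $T$ if it never does. The stopped domains satisfy \eqref{radius}, and \eqref{whole} with parameter $a$. In particular, their $w_{k-1},w_k,w_{k+1}$ are bounded. Along a sequence $\de\to0$, these converge to numbers $w'_{k-1},w'_k,w'_{k+1}$.

Define $\rho'$ by $w_{k-1}(B_{\rho'})=w'_{k-1}$, and put $y'=w'_{k-1}-w_{k-1}$. Then $\rho\le\rho'\le\min\{R,1/a\}$, and
\begin{gather}
|w_k'-w_k|\le ay',\qquad w'_{k+1}-w_{k+1}\le a^2y',\qquad w'_k\ge w_k(B_{\rho'}),\label{prime1}\\
mw'_{k+1}+(m+1)aw'_k\ge\big(mw_{k+1}+(m+1)aw_k\big)(B_{\rho'}).\label{prime2}
\end{gather}

\emph{Step 2: if $a\rho<1$ and $\rho'<1/a$, then \eqref{goal} holds.} In this case the stopped domains are $k$-convex for small $\de$. So the numbers $w'_j$ satisfy \eqref{GL}.

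Suppose that $\rho'\le r$. Then $y'\le y$, and \eqref{prime1} gives $w_k'\ge w_k-\al y=w_k(B_r)$. Hence $w'_{k+1}\ge w_{k+1}(B_r)$, and $w_{k+1}\ge w_{k+1}(B_r)-a^2y$.

Suppose that $\rho'>r$. By \eqref{balls}, $(w_{k+1}-a^2w_{k-1})(B_t)$ increases for $t\le1/a$. Thus
\begin{align*}
w_{k+1}-a^2w_{k-1}\ge w'_{k+1}-a^2w'_{k-1}&\ge(w_{k+1}-a^2w_{k-1})(B_{\rho'})\\
&\ge(w_{k+1}-a^2w_{k-1})(B_r).
\end{align*}
Again $w_{k+1}\ge w_{k+1}(B_r)-a^2y$. As $a\le\al$, \eqref{goal} follows.

\emph{Step 3: case (d).} Either assumption gives $a\rho<1$, so it suffices to exclude $\rho'=1/a$. This is immediate if $aR<1$. Otherwise, $\rho'=1/a$ and \eqref{prime1} would give
\[
\frac{r_k^{m+1}}{m+1}>w_k-aw_{k-1}\ge w_k'-aw'_{k-1}\ge\frac{a^{-m-1}}{(m+1)(m+2)},
\]
contrary to the second assumption.

\emph{Step 4: cases (b) and (c).} Put $\lambda=\min\{a,1/\rho\}$. In both cases $m(\al-\lambda)\ge(m+1)a$. Define
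\[
q=m\lambda^2+(m+1)a\lambda,\qquad\cG=mw_{k+1}+(m+1)aw_k-qw_{k-1}.
\]
Since
\[
\frac d{dt}\cG(B_t)=t^{m+1}\big(mt^{-2}+(m+1)at^{-1}-q\big),
\]
the ball $B_{1/\lambda}$ maximizes $\cG$ among balls.

If $a\rho\ge1$, then $1/\lambda=\rho$, and \eqref{whole} with parameter $a$ gives $\cG(\Omega)\ge\cG(B_{1/\lambda})$. If $a\rho<1$, by Step 2 we may assume $\rho'=1/a=1/\lambda$. Then $q=(2m+1)a^2$, and \eqref{prime1} and \eqref{prime2} give the same bound. In either case $\cG(\Omega)\ge\cG(B_r)$, that is,
\[
m\big(w_{k+1}-w_{k+1}(B_r)\big)\ge-\big((m+1)a\al+q\big)y.
\]
This implies \eqref{goal}, because
\[
m\al^2-(m+1)a\al-q=(\al+\lambda)\big(m(\al-\lambda)-(m+1)a\big)\ge0.
\]

\emph{Step 5: case (e).} By (d) we may assume $\al R\ge1$. Put
\[
\theta=\frac{1+\gamma}2=\frac{3k+1}{4k},\qquad\sigma=\frac\al\theta.
\]
As $c\to0$, the function $c\Phi=\frac12(\sqrt{Z^2+4c}-Z)$ converges uniformly on $\cM$ to $\max\{-F,0\}<\al$. Fix $c$ with $c\Phi\le\al$ on $\cM$ and run \eqref{flow}. By \eqref{speed}, $s\le c\Lambda R\le\sigma$ for all time. By \eqref{mono}, $w_k+\sigma w_{k-1}$ is non-decreasing and $w_{k+1}+\gamma\sigma w_k$ is non-increasing.

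With $J=w_k(\Omega)-w_k(B_\varrho)\ge0$, it follows that
\begin{align*}
(w_k+\al w_{k-1})(\Omega)&\le(w_k+\al w_{k-1})(B_\varrho)+(1-\theta)J,\\
(w_{k+1}+\al w_k)(\Omega)&\ge(w_{k+1}+\al w_k)(B_\varrho)+\sigma(1-\theta)J.
\end{align*}
Here we used $\al-\gamma\sigma=\sigma(1-\theta)$. The first line and \eqref{balls} give
\[
(w_{k+1}+\al w_k)(B_r)\le(w_{k+1}+\al w_k)(B_\varrho)+\varrho^{-1}(1-\theta)J.
\]
Finally, $\varrho\ge\theta R\ge1/\sigma$ by \eqref{radius}. This proves \eqref{main}.
\end{proof}

\begin{proof}[The equality cases in Theorems \ref{thm-ineq} and \ref{thm-whole}]
We use the variational argument of \cite{GL09}. The set $\cM_+$ of points where $\ka\in\ti\Ga_{a,k}$ is open, and it contains a point farthest from the origin. Small variations with compact support in $\cM_+$ preserve all hypotheses. So equality in \eqref{main}, together with \eqref{evol-w} and \eqref{newton}, implies
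\[
\frac1r(E_k+\al E_{k-1})=E_{k+1}+\al E_k\le F\,(E_k+\al E_{k-1})\quad\text{on }\cM_+.
\]
Hence $F\ge1/r$ on $\cM_+$.

For \eqref{whole}, take $a=\al$ and $\rho=r_{k-1}$. The same argument gives
\[
mF^2+(m+1)\al F\ge m\rho^{-2}+(m+1)\al\rho^{-1}\quad\text{on }\cM_+.
\]
Since $F>-\al$, this forces $F\ge1/\rho$.

In both cases $E_1,\ldots,E_k$ have positive lower bounds on $\cM_+$. So $\cM_+$ is closed, and $\cM=\cM_+$ is $k$-convex. By \eqref{GL}, equality in \eqref{main} or \eqref{whole} now forces $r_{k+1}=r_k$. Thus $\Omega$ is a ball.
\end{proof}

\section{The flow with a constant shift}
We construct a hypersurface with one infinite principal curvature along a rim, and follow the flow on a smooth parallel hypersurface. Parallel curves have been used to produce blow-up for planar flows; see \cite[Sec.~6]{ALP26}. The profile $|z|^{4/3}$ also underlies the example for Hessian quotient equations in \cite[Sec.~6]{Fun26}.

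\begin{proof}[Proof of Theorem \ref{thm-sing}]
By scaling we may take $\al=1$. Let $K=K_1$ be the open convex set in \eqref{binomcone}. Its closure contains $0$, and $\hat F=E_1(\ka)+O(|\ka|^2)$ near $0$. Put $\ell=\frac2{3k}$ and $\ell'=\frac3{4k}$. By \eqref{limitF}, we can fix $N>0$ with
\[
\ka^*:=(N-\ell',-\ell',\ldots,-\ell')\in K.
\]

\emph{Step 1: a domain in $\R^n$.} Let $U\subset\R^n$ be a smooth star-shaped domain whose principal curvatures $\ka^U$ are at least $-\ell$, and all equal to $-\ell$ on an open piece of $\partial U$. A ball with a small spherical dent, whose edge is rounded off rotationally, will do. We need $\tau\in C^\infty(\overline U)$, positive in $U$ and zero on $\partial U$, such that
\begin{gather}
\Delta\tau<0,\qquad\tau-\ip{\xi}{D\tau}>0\qquad\text{for }\xi\in\overline U,\label{tau1}\\
-D^2\tau\ge|D\tau|\,(-\ell'I+Ne\otimes e)\qquad\text{near }\partial U,\label{tau2}
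\end{gather}
where $e=D\tau/|D\tau|$.

Let $g>0$ be the Green function of $U$ with pole $0$. The function $\ip{\xi}{Dg}$ is harmonic away from $0$, and negative on $\partial U$ and near $0$. So it is negative everywhere. Let $\zeta$ be smooth, concave and non-decreasing, with $\zeta(t)=t$ near $0$ and $\zeta$ constant for large $t$. Let $\Delta\tau_0=-1$ in $U$ with zero boundary values. For small $\eta>0$, the function $\tau_1=\zeta(g)+\eta\tau_0$ satisfies \eqref{tau1}. By concavity, so does $\tau=1-\exp(-N_1\tau_1)$. Since $\ka^U>-\ell'$, it also satisfies \eqref{tau2} when $N_1$ is large.

\emph{Step 2: a singular hypersurface.} For small $\ep>0$, consider the smooth, closed, connected manifold
\[
S=\{(\xi,v)\in\overline U\times\R:\ v^4=\ep\tau(\xi)\}
\]
and the smooth maps on it
\[
x=(\xi,v^3),\qquad\nu=\frac{(-\ep D\tau,\frac43v)}{|(-\ep D\tau,\frac43v)|}.
\]
We have $\ip{dx}{\nu}=0$, and $\ip{x}{\nu}>0$ by \eqref{tau1}. For $v\ne0$, the map $x$ parametrizes the zero set of $\varphi(\xi,z)=|z|^{4/3}-\ep\tau(\xi)$. We claim that $\ka\in K$ and $\ka_i\ge-\ell'$ there.

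In a fixed collar of $\partial U$, \eqref{tau2} and $\varphi_{zz}=\frac49v^{-2}$ give
\[
D^2\varphi\ge\ep|D\tau|(-\ell'I+N\Pi).
\]
Here $\Pi$ is the projection onto the plane spanned by $e$ and $\partial_z$, which contains $\nu$. Hence $\ka\ge t\ka^*$ componentwise, with $t=\ep|D\tau|/|D\varphi|\in(0,1]$. By convexity $t\ka^*\in K$.

Outside the collar, the hypersurface consists of the graphs $z=\pm\ep^{3/4}\tau^{3/4}$. There $\ka=O(\ep^{3/4})$ and
\[
\hat F=-\tfrac1n\ep^{3/4}\Delta(\tau^{3/4})+O(\ep^{3/2})>0.
\]
This proves the claim.

\emph{Step 3: the parallel flow.} The map $y=x+\nu$ is an immersion of all of $S$, with normal $\nu$. For $v\ne0$ this follows from $\ka_i>-1$. At $v=0$ it follows from $\ka^U>-1$, together with the facts that $dx(\partial_v)=0$ and that $d\nu(\partial_v)$ is a non-zero multiple of $\partial_z$.

Let $\ti\ka_i$ be the principal curvatures of $y$, and put $\mu_i=1-\ti\ka_i$. For $v\ne0$ we have $\mu_i=1/(1+\ka_i)$, and so
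\begin{equation}\label{Fmu}
\hat F=\frac{E_{n-k}(\mu)}{E_{n-k+1}(\mu)}-1.
\end{equation}
At $v=0$ we have $\mu_1=0$, and the other $\mu_i$ are the numbers $1/(1+\ka^U_i)$. Since $k\ge2$, it follows that $\mu\in\Ga_{n-k+1}$ on all of $S$.

On this cone, \eqref{Fmu} defines a smooth function of $\ti\ka$ with positive partial derivatives. It is positive on $S$; at $v=0$ it is at least $\frac{1-k\ell}{k-1}$. Therefore
\begin{equation}\label{parflow}
\dot y=(\Theta-\ti u+1)\nu,\qquad\Theta=1/\hat F,\quad\ti u=\ip{y}{\nu},
\end{equation}
is strictly parabolic near $y$. It has a smooth solution for a short time, which depends continuously on the initial immersion.

Take a point of $S$ with $v=0$ and $\xi$ in the dent. There $\ti\ka_1=1$ is a simple eigenvalue and a global maximum, so $\nabla\ti h_{11}=0$. By \eqref{hess-u}, $\nabla_1\nabla_1\ti u=1-\ti u$. Then \eqref{evol} gives, at this point and at $t=0$,
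\begin{equation}\label{cross}
\partial_t\ti\ka_1=-(\nabla_1\nabla_1\Theta+\Theta).
\end{equation}

Substitute $v=\ep\bar v$, so that $\tau(\xi)=\ep^3\bar v^4$. As $\ep\to0$, the immersion $y$ converges smoothly on $|\bar v|\le1$ to a piece of the tube
\[
(\xi,\vartheta)\mapsto(\xi+\cos\vartheta\,\nu_U,\ \sin\vartheta),\qquad\xi\in\partial U,
\]
where $\nu_U$ is the outer normal of $U$. The $\vartheta$-curves are unit speed geodesics of the tube. Over the dent, $\mu_1=0$ and $\mu_i=(1-\ell\cos\vartheta)^{-1}$ for $i\ge2$. Hence
\[
\Theta=\frac{k-1}{1-\frac23\cos\vartheta},\qquad\Theta''(0)+\Theta(0)=-3(k-1).
\]
So \eqref{cross} is positive for small $\ep$, which we now fix.

\emph{Step 4: smooth initial data.} Choose a small $t_0>0$ such that the solution of \eqref{parflow} has $\ti u>1$, $\mu\in\Ga_{n-k+1}$ and $\hat F>0$ on $[0,t_0]$, and $\max\ti\ka_1>1$ at time $t_0$. For small $\de>0$, the same holds for the solution $y_t$ that starts from $y+\de\nu$. Its initial curvatures $\ti\ka_i/(1+\de\ti\ka_i)$ are less than $1$. So there is a first time $T\in(0,t_0)$ at which $\max\ti\ka_1=1$.

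For $t<T$, the map $x_t=y_t-\nu_t$ is a smooth immersion with
\[
\hat\ka_i=1/\mu_i>0,\qquad\hat F>0,\qquad u=\ti u-1>0.
\]
Its radial projection is a covering of $\mathbb S^n$, hence a diffeomorphism. Thus $x_t(S)$ is embedded, star-shaped and $(1,k)$-convex. Its normal speed is $\hat F^{-1}-u$, so up to reparametrization it is the unique solution of \eqref{HIflow} starting from $x_0(S)$. As $t\uparrow T$ we have $\min\mu_1\to0$, that is, $\max\ka_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-binom}]
For a polynomial $q=\sum q_jz^j\neq0$ with $q_j\ge0$, write $w[q]=\sum q_jw_j$. Let $r[q]$ be the radius of the ball with the same value of $w[q]$. The theorem compares $w[zp]$ with $w[p]$ for $p=z(z+\al)^{k-1}$.

First let the domain be star-shaped and $k$-convex. If $r[z^2q]\ge r[zq]\ge r[q]$, then
\[
r[z(z+\al)q]\ge r[zq]\ge r[(z+\al)q].
\]
Starting from \eqref{GL}, induction on $j$ gives $r[zq]\ge r[q]$ for all $q=z^i(z+\al)^j$ with $i+j\le k$. In particular, $r[zp]\ge r[p]$.

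For such a domain we also have $r[p]\le r_k\le\max|x|$. Indeed, \eqref{speed} and \eqref{mono} show that $w_k+c\Lambda Rw_{k-1}$ is at most its value on $B_R$. Since $\Phi\le1/F$, the number $\Lambda$ stays bounded as $c\to0$.

Now let $\Omega$ be as in the theorem. Choose $R'>R$ and $\ep>0$ with $(2k-1)\al+k\ep\le1/R'$. Apply Proposition \ref{prop-deform} to \eqref{binomcone} with $a=\al$. Wherever $\hat F>1/R'$, Lemma \ref{lem-alg}(i) applied to $\hat\ka$ gives $\ka-(\al+\ep)\one\in\Ga_k$. Hence $f\le3\de$ there.

Put $S_j=\sum_i\beta_iE_{j-i}$. Newton's inequality for $\hat\ka$ is equivalent to $S_{k-1}S_{k+1}\le S_k^2$; see \cite[Lem.~2.4]{HI24}. Since $S_{k-1}>0$ and $\hat F=S_k/S_{k-1}>0$, we obtain
\[
S_{k+1}f\le S_kf/R'+C\de.
\]
So $J=w[p](\Omega_T)-w[p](\Omega)$ is non-negative, and
\[
w[zp](\Omega)\ge w[zp](\Omega_T)-J/R'-C\de.
\]
The domain $\Omega_T$ is $k$-convex, and $r'=r[p](\Omega_T)\le R'$ for small $\de$. By the first part of the proof and \eqref{balls},
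\[
w[zp](\Omega_T)\ge w[zp](B_{r'})\ge w[zp](B)+J/R'.
\]
Let $\de\to0$.
\end{proof}

\end{document}
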